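# Frozen number fluctuations in the superfluid to Mott sweep beyond Bogoliubov theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Bose-Hubbard model with tunneling rate $J\propto e^{-\gamma t}$, Bogoliubov theory predicts a frozen number variance $n(1-e^{-2\pi\nu})/(2\pi\nu)$ per site, where $\nu=Un/\gamma$. This prediction was obtained for large filling $n$ and $\gamma\gg U\sqrt n$. We prove that on the chain it is exact at long wavelengths for every filling and every sweep rate, in the thermodynamic limit. The number of atoms in a long segment obeys a central limit theorem with precisely this variance, even for unit filling and an arbitrarily slow passage into the Mott phase. At shorter wavelengths there are corrections. For finite lattices of any dimension, at large filling and $U\ll\gamma\ll Un$, we obtain the first correction in closed form and bound the remainder. It adds a constant to the on-site variance and leaves off-site correlations that do not decay in time.

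---

A many-body system driven from weak to strong coupling at a finite rate does not stay in its ground state, and the state it reaches can rarely be calculated. Linearized theories describe the early stage of such a process. They fail once correlations become strong, and their predictions need not survive the passage through a critical point. Cosmology suggests an exception. Long-wavelength perturbations leave the horizon while the dynamics is still simple, and they are then insensitive to later events on small scales [1]. We borrow this idea and turn it into a proof for an interacting lattice model.

The standard testing ground is the superfluid to Mott transition of the Bose-Hubbard model [2]. For a tunneling rate $J(t)=J_0e^{-\gamma t}$, on-site repulsion $U$ and filling $n$, Schützhold, Uhlmann, Xu and Fischer [3] solved the Bogoliubov equations. They found that every density mode freezes with the same variance
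$$
nF(\nu),\qquad F(\nu)=\frac{1-e^{-2\pi\nu}}{2\pi\nu},\qquad \nu=\frac{Un}{\gamma}. \tag{1}
$$
Their expansion needs $n\gg1$ and times with $\gamma t\gg1$ but $Ut\sqrt n\ll1$, hence $\gamma\gg U\sqrt n$. Later analytical treatments of this sweep keep the linearization [4,5], and ramps at unit filling have been studied numerically [6]. Exact transition probabilities for this type of time dependence are known for few-level or integrable systems [7]. Rigorous derivations of Bogoliubov dynamics and of the associated central limit theorems use a mean-field scaling [8] or a density that grows with the volume [9].

Here we go beyond these results in two ways. First, we remove both the large-filling and the fast-sweep assumption for the long wavelengths of the infinite chain. Second, we calculate the leading correction to Eq. (1) at all wavelengths, in a range of slow sweeps not covered by Ref. [3].

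For $N=nL$ atoms on $L$ sites, the Hamiltonian is $H=J(t)T+UV$ with ($\hbar=1$)
$$
T=\sum_{\langle\alpha\beta\rangle}(a_\alpha-a_\beta)^\dagger(a_\alpha-a_\beta)=\sum_{\alpha\beta}M_{\alpha\beta}a_\alpha^\dagger a_\beta,\qquad V=\frac12\sum_\alpha (a_\alpha^\dagger)^2a_\alpha^2 .
$$
We put $g=U/\gamma$ and use $x=J(t)/\gamma$ as a clock, running from $x_0=J_0/\gamma$ down to zero. Then
$$
\partial_x\langle O\rangle=\big\langle\partial_xO-i[\,T+gV/x,\;O\,]\big\rangle . \tag{2}
$$
The occupation numbers $\hat n_\alpha$ commute with $V$, so their distribution has a limit at $x=0$. We call this limit the frozen distribution.

Consider first a ring, and fix any $n>0$ and $g>0$. The initial state may be any translation-invariant state whose energy is at most that of the uniform condensate, for example the ground state. Let $h$ be a real function of compact support which is the sum of a smooth function and a step function. We shall prove that, in the frozen distribution,
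$$
\boxed{\;\frac1{\sqrt\ell}\sum_\alpha h(\alpha/\ell)\,(\hat n_\alpha-n)\ \longrightarrow\ \text{Gaussian with mean }0\text{ and variance } nF(\nu)\!\int\! h^2\;} \tag{3}
$$
in law, whenever $\ell$, $L/\ell$ and $x_0/\ell^2$ tend to infinity. No other relation between them is imposed, so the limit $L\to\infty$ may be taken first. The condition on $x_0$ says that the wavelength $\ell$ is initially inside the horizon. In the proof, the positive constants $C$ and $c$ depend only on $n$, $g$ and $h$.

We begin with an operator estimate on a block $B$ of $b$ consecutive sites, in the spirit of the cell method [10]. Let $T_B$, $V_B$ and $M_B$ contain only the sites and bonds inside $B$, and let $m$ be the number of atoms in $B$. The real eigenvectors $v_j$ of $M_B$ have eigenvalues $4\sin^2(\pi j/2b)\ge4j^2/b^2$, and $v_0$ is constant. Denote their annihilation operators by $c_j$ and set
$$
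K=b^2T_B,\qquad \mathcal N=m-c_0^\dagger c_0\le K,\qquad \|f\|_1^2=\langle f|1+b^2M_B|f\rangle .
$$
For two-particle wave functions, $M_B$ in this norm is summed over both particles. The Cauchy-Schwarz inequality and $\sum j^{-2}<\infty$ give
$$
\max_\alpha|f_\alpha|^2\le \frac Cb\|f\|_1^2,\qquad \sum_{j\ge1}\|c_j\psi\|\le C\langle K\rangle^{1/2}. \tag{4}
$$

Let $w$ be a Hermitian two-body interaction with $|\langle\Phi|w|\Phi'\rangle|\le (C/b)\|\Phi\|_1\|\Phi'\|_1$. Suppose also that the matrix $w_{jk}=\langle v_jv_k|w|v_0v_0\rangle$ has operator norm at most $C/b$. Then, as quadratic forms at fixed $m$,
$$
\sum_{\rm pairs}w=\frac{w_{00}}2(c_0^\dagger)^2c_0^2+\sum_{j\ge1}\big(w_{j0}\,c_j^\dagger c_0^\dagger c_0^2+{\rm h.c.}\big)+\mathcal O\Big(\frac mb\,(K+1)\Big). \tag{5}
$$
Two kinds of terms are omitted here. The part of $w$ that acts within the complement of $v_0\otimes v_0$ is bounded by $C/b$ times the kinetic energy $b^2M_B$ of the pair. It therefore sums to at most $CmK/b$. The other part creates or destroys two excitations, and by Eq. (4),
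$$
\Big|\sum_{j,k\ge1}w_{jk}\langle c_j^\dagger c_k^\dagger c_0^2\rangle\Big|\le m\sum_{j\ge1}\|c_j\psi\|\Big(\Big\|\sum_{k\ge1}w^*_{jk}c_k\psi\Big\|+\frac Cb\Big)\le \frac{Cm}{b}\big(\langle\mathcal N\rangle+\langle K\rangle^{1/2}\big).
$$
This proves Eq. (5). The contact interaction $\Pi$, which projects both particles onto the same site, satisfies the first hypothesis by Eq. (4) and has $w_{jk}=\delta_{jk}/b$. Hence
$$
V_B=\frac{m(m-1)}{2b}+\mathcal O\Big(\frac mb\,(K+1)\Big). \tag{6}
$$

This estimate controls the kinetic energy throughout the sweep. For $m\le4nb$, Eq. (6) gives $V_B\ge m^2/2b-C(K+1)$. For $m>4nb$, we first use $V_B\ge(4nb/m)V_B$ and obtain $V_B\ge2nm-C(K+1)$. If $b\le\max(1,c\sqrt x)$, the term proportional to $K$ either vanishes or is absorbed by $xT_B$. In both ranges of $m$ we then have
$$
xT_B+gV_B\ \ge\ g\Big(nm-\frac{n^2b}2\Big)+c\,\frac{|m-nb|}{\sqrt b}-C. \tag{7}
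$$
Now define
$$
u(x)=\frac{\langle xT+gV\rangle}{L}-\frac{gn^2}{2},\qquad \epsilon(x)=\frac{\langle T\rangle}L .
$$
Equation (2) gives $u'=\epsilon\ge0$. Since $u(x_0)\le0$ by assumption, $u\le0$ at all later times. By translation invariance, the average of Eq. (7) yields $bu\ge c\langle|m-nb|\rangle/\sqrt b-C$. For $x\le\min(x_0,L^2)$ and $b\le\max(1,c\sqrt x)$, it follows that
$$
\langle|m-nb|\rangle\le C\sqrt b,\qquad \int_x^{x_0}\epsilon\,dx'\le\frac C{\sqrt x},\qquad \int_0^x\sqrt\epsilon\,dx'\le Cx^{1/4}. \tag{8}
$$
The second bound uses the largest allowed $b$. The third follows from it by applying Cauchy-Schwarz on dyadic intervals.

Next we show that the late, strongly correlated stage hardly affects long wavelengths. For real $f$, put $R[f]=n^{-1/2}\sum_\alpha f_\alpha(\hat n_\alpha-n)$, which commutes with $V$. On a bond $\langle\alpha\beta\rangle$, write $d=a_\beta-a_\alpha$ and $\eta=(f_\beta-f_\alpha)/\sqrt n$. Then
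$$
[d^\dagger d,e^{iR}]=e^{iR}\big[(1-\cos\eta)(a_\alpha^\dagger a_\beta+{\rm h.c.})-i\sin\eta\,(a_\alpha^\dagger d-d^\dagger a_\alpha)\big].
$$
We have $\|a_\alpha\psi\|=\sqrt n$, $\|d\psi\|=\sqrt\epsilon$ and $\|d\,e^{-iR}\psi\|\le\sqrt\epsilon+|\eta|\sqrt n$. The expectation value of the commutator is thus at most $C(|\eta|\sqrt\epsilon+\eta^2)$. Equations (2) and (8) give
$$
\big|\langle e^{iR[f]}\rangle_{x}-\langle e^{iR[f]}\rangle_{x=0}\big|\le C\Big(x^{1/4}\sum_{\rm bonds}|\nabla f|+x\sum_{\rm bonds}|\nabla f|^2\Big). \tag{9}
$$
For a smooth normalized profile of width $\ell$, this is small when $x\ll\ell^2$.

It remains to follow the modes through horizon crossing at $x\sim\ell^2$. We do this inside a window, so that no condensate on the whole ring is needed. Assume for the moment that $h=h_1'$ with $h_1$ smooth and compactly supported, and take
$$
f_\alpha=\sqrt\ell\,\big[h_1((\alpha+1)/\ell)-h_1(\alpha/\ell)\big].
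$$
Introduce a large number $X$ and a small number $\delta$. Let $B$ be centered at the origin, with $b=\lfloor X^{5/4}\ell\rfloor$, and put $\bar m=nb$. Then $f\perp v_0$ and
$$
\|f\|^2\to\int h^2,\qquad \|M_Bf\|\le C\ell^{-2},\qquad \langle f|M_B^{-1}|f\rangle\le C\ell^2. \tag{10}
$$
We send $\ell\to\infty$ first, then $\delta\to0$, and finally $X\to\infty$. Subscripts on constants show further dependences, and $o(1)$ refers to the first limit.

By Eq. (8), there are times $x_1\in[X\ell^2,2X\ell^2]$ and $x_2\in[\delta\ell^2,2\delta\ell^2]$ at which $\epsilon\le Cx^{-3/2}$. Since $\langle K\rangle\le b^3\epsilon$,
$$
\langle K\rangle_{x_1}\le C_X,\qquad \langle K\rangle_{x_2}\le C_X\delta^{-3/2},\qquad \int_{x_2}^{x_1}\langle K+1\rangle\frac{dx}x\le C_{X,\delta}. \tag{11}
$$
Let $\vartheta(m)$ equal one for $|m-\bar m|\le\bar m^{3/4}$, vanish for $|m-\bar m|\ge2\bar m^{3/4}$, and be linear in between. Splitting $B$ into pieces of length at most $c\sqrt{x_2}$ and using Eq. (8) shows that $\langle1-\vartheta\rangle=o(1)$ at both times.

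For complex $q\perp v_0$, put $c^\dagger(q)=\sum_\alpha q_\alpha a_\alpha^\dagger$ and define the number-conserving field [11]
$$
A[q]=\bar m^{-1/2}\big[c^\dagger(q)c_0+c_0^\dagger c(q)\big].
$$
It is the second quantization of $\mathfrak a/\sqrt{\bar m}$, where $\mathfrak a=|q\rangle\langle v_0|+|v_0\rangle\langle q|$. We need only vectors with $\|q\|+b^2\|M_Bq\|\le C_X$. On the support of $\vartheta$, and for $|\theta|\le1$,
$$
\|A[q]\Psi\|\le C\|q\|\,\|(K+1)^{1/2}\Psi\|,\qquad e^{-i\theta A}(K+1)e^{i\theta A}\le C_X(K+1). \tag{12}
$$
The second bound follows from the first by Gronwall's inequality, because $i[K,A[q]]=A[ib^2M_Bq]$.

To commute $A$ with $V_B$, apply Eq. (5) to $w=-i[\Pi,\mathfrak a\otimes1+1\otimes\mathfrak a]$. The first hypothesis holds with a constant $C_X$ because $\mathfrak a$ is bounded in the norm $\|\cdot\|_1$. In the site basis, the matrix $w_{jk}$ is
$$
-i\big[\,2b^{-1/2}\,{\rm diag}(q)-(\mathfrak a+\mathfrak a^T)/b\,\big],
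$$
which has norm at most $C_X/b$ by Eq. (4). Its relevant entries are $w_{00}=0$ and $w_{j0}=(2/b)\,{\rm Im}\langle v_j|q\rangle$. In the linear term of Eq. (5) we replace $c_0^\dagger c_0$ by $\bar m$. The error is controlled by $(c_0^\dagger c_0-\bar m)c_0=c_0(m-1-\bar m-\mathcal N)$ and $\mathcal N^2\le mK$. On the support of $\vartheta$, this gives
$$
-i\Big[T_B+\frac gxV_B,\,A[q]\Big]=A\Big[-iM_Bq+\frac{2\nu}x\,{\rm Im}\,q\Big]+\frac1x\,\mathcal O_X\big(\ell^{-1/4}(K+1)\big). \tag{13}
$$

The main term is cancelled if $q$ obeys $\partial_xq=iM_Bq-(2\nu/x)\,{\rm Im}\,q$. The solution with $q=f$ at $x=0$ is
$$
q_x=G(xM_B)f,\qquad G=\varphi'+i\varphi,\qquad \varphi''+\Big(1+\frac{2\nu}\tau\Big)\varphi=0, \tag{14}
$$
with $\varphi(0)=0$ and $\varphi'(0)=1$. This is the mode equation of Ref. [3], and $\varphi(\tau)$ is the regular $s$-wave Coulomb function. It is entire, and with this normalization its squared amplitude at infinity is $(1-e^{-2\pi\nu})/(2\pi\nu)$ [12]. Thus $G$, $G'$ and $G''$ are bounded for $\tau\ge0$, and
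$$
|G(\tau)|^2\to F(\nu)\qquad(\tau\to\infty). \tag{15}
$$

We now apply Eq. (2) to $O_x=\vartheta\,e^{iA[q_x]}$. The terms inside $B$ give
$$
i\int_0^1\Big\langle\vartheta\,e^{i\theta A}\Big(\partial_xA-i\big[T_B+\tfrac gxV_B,A\big]\Big)e^{i(1-\theta)A}\Big\rangle d\theta .
$$
By Eqs. (11)–(13), the integral of this expression from $x_2$ to $x_1$ is $o(1)$.

The only other terms come from the two bonds that leave $B$. If $\beta$ is the end site of $B$ on such a bond, then
$$
|\langle[d^\dagger d,O_x]\rangle|\le\sqrt\epsilon\,\big(\|[a_\beta,O_x]\psi\|+\|[a_\beta,O_x^\dagger]\psi\|\big).
$$
Here $[a_\beta,\vartheta]=[\vartheta(m+1)-\vartheta(m)]a_\beta$ and $[a_\beta,e^{iA}]=e^{iA}c(\chi)$. With $e_\beta$ the unit vector at site $\beta$,
$$
\chi=(e^{-i\mathfrak a/\sqrt{\bar m}}-1)e_\beta=-i\bar m^{-1/2}\big(q_\beta^*v_0+b^{-1/2}q\big)+\mathcal O_X(\ell^{-3/2}).
$$
Using $\langle m\rangle=\bar m$, each of the two norms is at most
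$$
2|q_{x,\beta}|+C_X\big(\ell^{-3/4}+\ell^{-1}\langle K\rangle^{1/2}\big).
$$
By Eq. (8), the terms with $C_X$ again integrate to $o(1)$.

To bound $q_{x,\beta}$, consider $G(xM)f$ on the infinite chain. Two integrations by parts in its Fourier integral bound it by $C\ell^{-1/2}(X\ell/\alpha)^2$ for $x\le x_1$. The solution on $B$ is the sum of its mirror images, so $|q_{x,\beta}|\le C\ell^{-1/2}X^{-1/2}$. The third bound in Eq. (8) then gives
$$
|\langle O_{x_1}\rangle_{x_1}-\langle O_{x_2}\rangle_{x_2}|\le CX^{-1/4}+o(1). \tag{16}
$$

At the early time $x_1$, the mode $q=q_{x_1}$ is almost empty. Indeed, by Eq. (10),
$$
\|c(q)\psi\|^2\le\langle q|M_B^{-1}|q\rangle\,\langle T_B\rangle\le C\ell^2\,b\,x_1^{-3/2}\le CX^{-1/4}.
$$
Write $A=Y+Y^\dagger$ with $Y=\bar m^{-1/2}c_0^\dagger c(q)$. On the support of $\vartheta$,
$$
[Y,A]=\frac{\|q\|^2c_0^\dagger c_0-c^\dagger(q)c(q)}{\bar m}=\|q\|^2+\mathcal O_X\big(\ell^{-1/4}(K+1)\big).
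$$
Differentiate $\Gamma(\theta)=\langle\vartheta e^{i\theta A}\rangle$ and commute $Y$ to the right of the exponential. This gives $\Gamma'=-\theta\|q\|^2\Gamma+\mathcal O(X^{-1/8})+o(1)$, and hence
$$
\langle O_{x_1}\rangle_{x_1}=e^{-\|q_{x_1}\|^2/2}+\mathcal O(X^{-1/8})+o(1). \tag{17}
$$
By Eq. (10), the eigenvalues of $M_B$ below $X^{-1/2}\ell^{-2}$ carry a weight of at most $CX^{-1/2}$ in $f$. Equation (15) therefore implies $\|q_{x_1}\|^2\to F(\nu)\int h^2$.

At the late time $x_2$, we have $\|q_{x_2}-f\|\le C\delta$. By Duhamel's formula and Eqs. (11) and (12), replacing $A[q_{x_2}]$ by $A[f]$ changes $\langle O_{x_2}\rangle$ by at most $C_X\delta^{1/4}$. The difference $R[f]-A[f]$ is a one-body operator acting on excitations only, and it is bounded by $C\ell^{-1/2}K$. The second bound in Eq. (12) also holds for $R[f]$, because conjugation with $e^{i\theta R}$ turns $K$ into at most $2K+Cb^2m\max|\nabla f|^2$. Thus $A[f]$ can be replaced by $R[f]$ at a cost $o(1)$.

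Equation (9) carries the result from $x_2$ to $x=0$ at a further cost $C\delta^{1/4}$. Combining this with Eqs. (16) and (17) and taking the three limits, we find
$$
\langle e^{iR[f]}\rangle_{x=0}\ \longrightarrow\ \exp\Big\{-\frac12F(\nu)\int h^2\Big\}. \tag{18}
$$

We still have to admit profiles with jumps or with a nonzero mean. The quantity $D[f]=\langle|e^{iR[f]}-1|^2\rangle_{x=0}^{1/2}$ is subadditive in $f$. It also bounds the change of the characteristic function when $f$ is added to a profile.

Suppose that $f$ is supported on $b$ consecutive sites, with $b/\ell$ bounded, and that $|\nabla f|\le\eta b^{-3/2}$. Then $f$ is a combination of indicator functions of segments of length at most $b$, with total weight at most $C\eta b^{-1/2}$. At $x=(b/c)^2$, the first bound in Eq. (8) gives $\langle|R[f]|\rangle\le C\eta$. Together with Eq. (9) and $D\le2$, this yields
$$
D[f]\le C\sqrt\eta . \tag{19}
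$$

A step of height $\ell^{-1/2}$ differs from its smoothing over $\sigma\ell$ sites by a telescopic sum of such functions, with $b=1,2,4,\dots$ up to order $\sigma\ell$ and $\eta\le C\sqrt{b/\ell}$. Their total cost is $C\sigma^{1/4}$. The mean of $h$ is removed by subtracting a smooth bump of width $\Lambda$ and height $\mathcal O(1/\Lambda)$, which costs $C\Lambda^{-1/4}$. The two discretizations of a smooth profile used in Eqs. (3) and (10) differ by a function with $\eta=\mathcal O(1/\ell)$.

Letting $\sigma\to0$ and $\Lambda\to\infty$ extends Eq. (18) to every admissible $h$. Since $h$ may be multiplied by any real number, Lévy's continuity theorem completes the proof of Eq. (3).

In particular, the atom numbers in disjoint long segments become independent Gaussians with variance $nF(\nu)$ per site. At unit filling and $\gamma\ll U$, this is $\gamma/(2\pi U)$ up to an exponentially small term. It equals the equipartition value at the temperature $\gamma/2\pi$, although the chain has passed slowly into the Mott regime.

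Let us turn to shorter wavelengths, where Eq. (1) does acquire corrections. Take a fixed finite connected lattice of any dimension, with coordination number $Z$, whose symmetries make all sites and all bonds equivalent. Rings and periodic square or cubic lattices are examples. Let $\lambda_\kappa=r_\kappa^2$ be the nonzero eigenvalues of $M$, with $r_\kappa>0$. Let $\rho_\kappa$ be the components of $\rho_\alpha=\hat n_\alpha-n$ along real orthonormal eigenvectors.

We start in the ground state at integer filling and let $n\to\infty$ at fixed $g\le1$ and fixed $y_0=2nx_0$. Afterwards we let $y_0\to\infty$. The initial state is then deep in the superfluid phase, and $\nu\to\infty$. From now on, constants depend on the lattice but not on $g$.

With $s=\gamma t$ and $y=y_0e^{-s}$, the Hamiltonian becomes the rotor model, up to a constant,
$$
\mathcal H=\frac g2\sum_\alpha\rho_\alpha^2+y\sum_e(1-\cos\phi_e), \tag{20}
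$$
where $e^{i\phi_e}$ moves one atom across the bond $e$. Indeed, $xT$ is uniformly bounded and converges strongly to the second term, while the first term has compact resolvent. So the ground state, its energy and the propagator converge. The identity $\partial_s\langle H/\gamma\rangle=-\langle xT\rangle$ gives convergence of the final energy, and hence of the second moments.

Since $\mathcal H\ge0$ decreases with time, the exact evolution cannot increase $\|\Psi\|_s^2=\langle\Psi|1+\mathcal H(s)|\Psi\rangle$. The error of an approximate solution is therefore at most its initial error plus the time integral of its residual, both measured in this norm.

We construct an approximate solution for continuous $\rho$ and restrict it to the integer points. In this representation $1-\cos\phi_e$ is a second difference. Its Taylor expansion gives $\mathcal H=\mathcal H_2+\mathcal H_4+\mathcal H_6$. Here $\mathcal H_2$ is quadratic, $\mathcal H_4=-(y/24)\sum_e\phi_e^4$, and $\mathcal H_6$ is $y$ times an average of sixth derivatives over unit shifts. With $\zeta=2\sqrt{gy}$, the modes of $\mathcal H_2$ are
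$$
\phi_\kappa=\sqrt{\pi g/2}\;H_0^{(1)}(r_\kappa\zeta)\,b_\kappa+{\rm h.c.},\qquad \rho_\kappa=\partial_s\phi_\kappa/g. \tag{21}
$$
Let $\Psi_0$ be the vacuum of the $b_\kappa$. Let $\Psi_1$ be the solution of $(i\partial_s-\mathcal H_2)\Psi_1=(\mathcal H_4-\langle\mathcal H_4\rangle)\Psi_0$ that vanishes as $\zeta\to\infty$. After removal of the phase generated by $\langle\mathcal H_4\rangle$, the residual of $\Psi_0+\Psi_1$ is
$$
-(\mathcal H_4-\langle\mathcal H_4\rangle)\Psi_1-\mathcal H_6(\Psi_0+\Psi_1). \tag{22}
$$

Both states are polynomials times a Gaussian whose width is of order $\sqrt{\max(\zeta,1)/g}$. Sums over integer points therefore obey the same bounds as integrals.

For $\zeta\ge1$, each derivative costs $\sqrt{g/\zeta}$, so that $\mathcal H_4=\mathcal O(g)$ and $\mathcal H_6=\mathcal O(g^2/\zeta)$ on these states. The source of $\Psi_1$ creates two or four quanta, with phases $e^{-i\Omega\zeta}$ in which $\Omega$ is a sum of positive $r_\kappa$. One integration by parts gives $\Psi_1=\mathcal O(g/\zeta)$. Passing to the norm $\|\cdot\|_s$ costs a factor $\sqrt\zeta$, so the residual is $\mathcal O(g^2\zeta^{-1/2})$.

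For $\zeta\le1$, each derivative costs $\sqrt g\,(1+|\ln\zeta|)$, and the residual is $\mathcal O(g^2\zeta^2)$ up to powers of this logarithm. Since $|ds|=2\,d\zeta/\zeta$, the integrated residual is $\mathcal O(g^2)$.

The initial error vanishes as $y_0\to\infty$. By the Hankel asymptotics, $\Psi_0$ is the ground state of $\mathcal H_2$ squeezed by $\mathcal O(1/\zeta)$. Hence $\|(\mathcal H-E_2)\Psi_0\|\le C$, where $E_2$ is the ground-state energy of $\mathcal H_2$. Up to a global phase, the potential in Eq. (20) has a single nondegenerate minimum. The low eigenvalues of $\mathcal H$ therefore agree with those of $\mathcal H_2$ up to $o(\zeta)$ [13], and the first excited level exceeds $E_2$ by at least $c\zeta$. The excited part of $\Psi_0$ then has norm $\mathcal O(1/\zeta)$, and it is $\mathcal O(\zeta^{-1/2})$ in $\|\cdot\|_s$.

Because $\rho_\kappa^2\le2\mathcal H/g$, the approximation gives the frozen variance with an error $\mathcal O(g)$. By Poisson summation, the final sums can be replaced by integrals within this accuracy. Equation (21) gives $\rho_\kappa(\infty)=-ib_\kappa/\sqrt{2\pi g}+{\rm h.c.}$, and so
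$$
\langle\rho_\kappa^2\rangle=\frac1{2\pi g}+C_\kappa+\mathcal O(g),\qquad C_\kappa=i\int ds\,\big\langle[\mathcal H_4(s),\rho_\kappa^2(\infty)]\big\rangle .
$$
All bonds are equivalent, so $\langle\phi_e^2\rangle=(\pi g/ZL)\sum_{\kappa'}\lambda_{\kappa'}|H_0^{(1)}(r_{\kappa'}\zeta)|^2$. Wick's theorem then yields
$$
C_\kappa=-\frac{\pi\lambda_\kappa}{8ZL}\sum_{\kappa'}\lambda_{\kappa'}\,{\rm Im}\int_0^\infty\!\zeta\,H_0^{(1)}(r_\kappa\zeta)^2\,H_0^{(1)}(r_{\kappa'}\zeta)H_0^{(2)}(r_{\kappa'}\zeta)\,d\zeta .
$$
Rotate the contour to $\zeta=iz$, using $H_0^{(1)}(iz)=-(2i/\pi)K_0(z)$ and $H_0^{(2)}(iz)=2I_0(z)-H_0^{(1)}(iz)$. The imaginary part of the integral becomes $-16\mathcal I/\pi^3$, where, with $r=r_\kappa$ and $r'=r_{\kappa'}$,
$$
\mathcal I=\int_0^\infty z\,K_0(rz)^2I_0(r'z)K_0(r'z)\,dz .
$$

To evaluate $\mathcal I$, we use the Mellin transforms [14], valid for $0<{\rm Re}\,p<1$ and ${\rm Re}\,p>0$ respectively,
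$$
\int_0^\infty\! z^{p-1}I_0K_0\,dz=\frac{\Gamma(\frac p2)^2\,\Gamma(\frac{1-p}2)}{4\sqrt\pi\,\Gamma(1-\frac p2)},\qquad \int_0^\infty\! z^{p-1}K_0^2\,dz=\frac{\sqrt\pi\,\Gamma(\frac p2)^3}{4\,\Gamma(\frac{1+p}2)} .
$$
Parseval's formula gives, with $v=\ln(r'/r)$,
$$
rr'\mathcal I=\int_{{\rm Re}\,p=1/2}\frac{dp}{2\pi i}\,\frac{\pi^2e^{(1-p)v}}{8(1-p)\sin^2(\pi p/2)} .
$$
This vanishes as $v\to-\infty$. Its $v$-derivative, evaluated on ${\rm Re}\,p=1$, is the Fourier transform of a squared hyperbolic secant and equals $v/(4\sinh v)$. We arrive at
$$
\boxed{\;\langle\rho_\kappa^2\rangle=\frac{\gamma}{2\pi U}+\frac{r_\kappa}{2\pi^2ZL}\sum_{\kappa'}r_{\kappa'}\int_{-\infty}^{\ln(r_{\kappa'}/r_\kappa)}\frac{v\,dv}{\sinh v}+\mathcal O\Big(\frac U\gamma\Big).\;} \tag{23}
$$

The integrals for the pairs $(\kappa,\kappa')$ and $(\kappa',\kappa)$ add up to $\pi^2/2$. The sum over modes therefore gives the on-site variance
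$$
\Delta^2(n_\alpha)=\Big(1-\frac1L\Big)\frac\gamma{2\pi U}+\frac1{8Z}\Big(\frac1L\sum_\kappa\sqrt{\lambda_\kappa}\Big)^2+\mathcal O\Big(\frac U\gamma\Big). \tag{24}
$$
The first term is the large-$\nu$ limit of Eq. (1), without the conserved zero mode. The second is new and tends to $1/\pi^2$ for a long ring.

Unlike the Bogoliubov term, the correction in Eq. (23) depends on $\kappa$. Number correlations between different sites therefore persist at $t=\infty$, whereas in Ref. [3] they decay exponentially in time. On large lattices the correction vanishes like $r_\kappa\propto|\mathbf k|$ at small wave numbers, which is consistent with Eq. (3).

In conclusion, the frozen variance (1) is exact for the long wavelengths of the Bose-Hubbard chain at every filling and sweep rate. At large filling and slow sweeps, its first correction on the scale of the lattice is given by Eqs. (23) and (24). Equation (3) is a statement about distributions, and for second moments it implies only a lower bound. Its proof uses one dimension in Eqs. (4) and (9), and it does not determine the on-site variance at unit filling. The remainder in Eqs. (23) and (24) is not shown to be uniform in $L$, so the large-lattice values quoted above refer to the coefficient alone. Whether Eq. (3) holds in two and three dimensions remains open.

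---

[1] S. Weinberg, Phys. Rev. D **67**, 123504 (2003).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989); M. Greiner *et al.*, Nature **415**, 39 (2002).

[3] R. Schützhold, M. Uhlmann, Y. Xu, and U. R. Fischer, Phys. Rev. Lett. **97**, 200601 (2006), cond-mat/0605121.

[4] U. R. Fischer, R. Schützhold, and M. Uhlmann, Phys. Rev. A **77**, 043615 (2008), arXiv:0711.4729.

[5] J. Dziarmaga, Adv. Phys. **59**, 1063 (2010), arXiv:0912.4034.

[6] B. Gardas, J. Dziarmaga, and W. H. Zurek, Phys. Rev. B **95**, 104306 (2017).

[7] N. A. Sinitsyn, arXiv:1411.4307; S. Barik, L. Bakker, V. Gritsev, and E. A. Yuzbashyan, arXiv:2409.17053.

[8] G. Ben Arous, K. Kirkpatrick, and B. Schlein, Commun. Math. Phys. **321**, 371 (2013); M. Lewin, P. T. Nam, and B. Schlein, Am. J. Math. **137**, 1613 (2015).

[9] S. Petrat, P. Pickl, and A. Soffer, arXiv:1711.01591.

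[10] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[11] C. W. Gardiner, Phys. Rev. A **56**, 1414 (1997).

[12] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1972), Chaps. 9 and 14.

[13] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[14] F. Oberhettinger, *Tables of Mellin Transforms* (Springer, Berlin, 1974).
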